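\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\T}{\mathscr{T}^*}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\gr}{\mathsf{g}}

\tikzset{bl/.style={circle,draw,fill=black,inner sep=1.3pt},
         wh/.style={circle,draw,fill=white,inner sep=1.5pt}}
\newcommand{\disk}[2]{%
  \draw[gray] (0,0) circle (1);
  \foreach \j in {1,...,#1}{
    \node[bl] (v\j) at ({90-#2*(\j-1)}:1) {};
    \node[font=\scriptsize] at ({90-#2*(\j-1)}:1.22) {\j};}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
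\numberwithin{equation}{section}

\begin{document}

\title[Forks and Triple Dimer Partition Functions]{Twists of Cubic Differences in $\Gr(3,n)$ from the Forks of a Web}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elkin, Musiker, and Wright expressed the twists of four cubic polynomials $A$, $B$, $C$, $Z$ in the Pl\"ucker coordinates of $\Gr(3,n)$ as triple dimer partition functions, each governed by one non-elliptic web. We give a short proof of these formulas, including all dihedral translates and projections, that uses no list of the webs on eight or nine boundary vertices. In a non-elliptic web on nine black boundary vertices, any four consecutive ones contain a fork. The polynomials $C$ and $Z$ forbid enough forks that the others are forced, and this leaves one candidate web for $C$ and two, up to symmetry, for $Z$. The formulas for $A$ and $B$ follow by setting two adjacent columns equal.
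\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cluster variables are defined by a recursion, and one would like to read their Laurent expansions directly from a combinatorial model. For the cluster structure on the Grassmannian found by Scott \cite{Sco06}, the natural models are dimer configurations on Postnikov's plabic graphs \cite{Pos06}. Marsh and Scott \cite{MaSc16} and Muller and Speyer \cite{MuSp17} showed that the \textit{twist} of a Pl\"ucker coordinate is a dimer partition function. Elkin, Musiker, and Wright \cite{EMW23} went beyond Pl\"ucker coordinates in $\Gr(3,n)$. Their main theorems concern three cubic cluster variables $A$, $B$, $C$ and a further cubic $Z$. They say that the twist of each is a sum over \textit{triple} dimer configurations, in which a configuration is counted by the coefficient of a single non-elliptic web.

By the work of Lam \cite{Lam15}, such a statement reduces to showing that a signed count of edge colorings is $1$ on one non-elliptic web and $0$ on all the others. The proof in \cite{EMW23} classifies the non-elliptic webs on eight and nine boundary vertices and then tests them against the fourteen monomials involved. The nine-vertex dualities also appear in the appendix of Fraser, Lam, and Le \cite{FLL19}. The closest later work is that of Banaian, Catania, Gaetz, Moore, Musiker, and Wright \cite{BCGMMW25}, who expand the twist of an arbitrary polynomial using the pairing of \cite{FLL19}, recover formulas of \cite{EMW23}, and extend them to twelve boundary vertices. They too compute with lists of basis webs, and they shorten the computation by observing that two webs with a common \textit{fork} pair to zero.

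We use forks to construct the web, as well as to exclude webs. A fork at $(i,i+1)$ corresponds to setting columns $i$ and $i+1$ equal (Lemma \ref{lem:contract}), so a polynomial forbids the forks at which it vanishes. On the other hand, a non-elliptic web cannot go long without a fork (Lemma \ref{lem:window}). Together these facts force four forks for $C$, and either a tripod or three forks for $Z$. What remains has at most six boundary vertices and is identified at once. The cubics $A$ and $B$ need no argument of their own, because they are specializations of $C$ and $Z$. The result is Theorem \ref{thm:main}, which contains the four main theorems of \cite[Section 5.4]{EMW23}.

Several ingredients are known. The coloring counts come from \cite{Lam15,FLL19}, the expansion in Proposition \ref{prop:expand} is a case of the one in \cite{BCGMMW25}, and the vanishing at a common fork is from \cite[Section 4]{BCGMMW25}. Forks are contracted in \cite{Rus13,ZTZ25} in order to enumerate webs with white boundary vertices. Lemma \ref{lem:window} can be extracted from Kuperberg's theory of clasps \cite{Kup96} or from the growth algorithm of \cite{KK99}. Our contribution is to combine these so that the classification disappears. We prove all of them directly from three published inputs: the Pl\"ucker relations for dimers, the twist formula for one Pl\"ucker coordinate, and Kuperberg's basis theorem (Theorems \ref{thm:plucker}, \ref{thm:MS}, and \ref{thm:kup}).

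Section \ref{sec:prelim} introduces the four cubics and dimer configurations, and Section \ref{sec:face} recalls face weights. Section \ref{sec:triple} treats webs and forks and ends with the statement and proof of the main theorem. Section \ref{sec:duality} relates the argument to web duality.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and read indices cyclically.

\subsection{The Grassmannian and the Twist Map}

Let $v_1,\dots,v_n$ be the columns of a $3\times n$ matrix. The \textbf{Pl\"ucker coordinates} $\Delta_{abc}=\det(v_a,v_b,v_c)$, for $a<b<c$, generate the homogeneous coordinate ring of $\Gr(3,n)$. The \textbf{twist} $\T$ is the endomorphism of this ring induced by the substitution $v_i\mapsto v_{i+1}\times v_{i+2}$.

A rotation or reflection $\sigma$ of $[n]$ acts on the ring by $\Delta_J\mapsto\Delta_{\sigma(J)}$. This action is induced by permuting the columns, and also negating them if $\sigma$ is a reflection. Given a polynomial $f$ on $\Gr(3,n')$ and $S=\{s_1<\dots<s_{n'}\}\subseteq[n]$, we put $f^S=f(v_{s_1},\dots,v_{s_{n'}})$.

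The \textbf{type} of a monomial $\Delta_I\Delta_J\Delta_K$ is the vector $\lambda$ in which $\lambda_i$ is the number of the sets $I,J,K$ containing $i$. In this paper a \textbf{cubic} is a linear combination of such monomials, all of one type $\lambda\in\{0,1,2\}^n$. If $\lambda_i=\lambda_{i+1}=1$, we write $\kappa_if$ for the cubic on $\Gr(3,n-1)$ obtained from $f$ by setting $v_i=v_{i+1}$. Here indices greater than $i$ drop by one when $i<n$, and the index $n$ becomes $1$ when $i=n$.

\subsection{Cubic Differences of Pl\"ucker Coordinates}

The cubics of \cite{EMW23} are
\begin{align*}
A&=\Delta_{134}\Delta_{258}\Delta_{167}-\Delta_{134}\Delta_{678}\Delta_{125}-\Delta_{158}\Delta_{234}\Delta_{167},\\
B&=\Delta_{258}\Delta_{134}\Delta_{267}-\Delta_{234}\Delta_{128}\Delta_{567}-\Delta_{234}\Delta_{258}\Delta_{167}
\end{align*}
on $\Gr(3,8)$, and
\begin{align*}
C&=\Delta_{124}\Delta_{357}\Delta_{689}+\Delta_{123}\Delta_{456}\Delta_{789}-\Delta_{124}\Delta_{356}\Delta_{789}-\Delta_{123}\Delta_{457}\Delta_{689},\\
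Z&=\Delta_{145}\Delta_{278}\Delta_{369}-\Delta_{245}\Delta_{178}\Delta_{369}-\Delta_{123}\Delta_{456}\Delta_{789}-\Delta_{129}\Delta_{345}\Delta_{678}
\end{align*}
on $\Gr(3,9)$. We call the monomials of the last two, in the order shown and without signs, $C_1,\dots,C_4$ and $Z_1,\dots,Z_4$.

\begin{lemma}\label{lem:algebra}\leavevmode
\begin{enumerate}
\item $C$ is fixed by $i\mapsto10-i$. We have $\kappa_iC=0$ for $i=1,3,6,8$, and $\kappa_9C=A$.
\item $Z$ is fixed by $i\mapsto i+3$ and by $i\mapsto3-i$. We have $\kappa_iZ=0$ for $i=1,4,7$, and $\kappa_2Z=B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The reflection fixes $C_1,C_2$ and exchanges $C_3,C_4$. We have $C=\det(p,v_5,q)$, where by Cramer's rule
\[
p=\Delta_{124}v_3-\Delta_{123}v_4=\Delta_{134}v_2-\Delta_{234}v_1,\qquad
q=\Delta_{689}v_7-\Delta_{789}v_6=\Delta_{679}v_8-\Delta_{678}v_9.
\]
So $p=0$ if $v_1=v_2$ or $v_3=v_4$, and $q=0$ if $v_6=v_7$ or $v_8=v_9$. Expanding the second expressions for $p$ and $q$ at $v_9=v_1$ gives $A$.

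(2) The reflection fixes $Z_1,Z_2$ and exchanges $Z_3,Z_4$. The rotational symmetry and the vanishing are visible in
\[
Z=\det(v_1\times v_2,\ v_4\times v_5,\ v_7\times v_8)\,\Delta_{369}-Z_3-Z_4.
\]
Finally, $\kappa_2$ kills $Z_3$ and sends $Z_1,Z_4,Z_2$ to the three monomials of $B$.
\end{proof}

\subsection{Plabic Graphs and Dimer Configurations}

Let $G$ be a planar bipartite graph in a disk, with black boundary vertices $1,\dots,n$ in clockwise order, each of degree at most one. We assume that the internal white vertices outnumber the internal black vertices by three. A \textbf{dimer configuration} is a set of edges covering each internal vertex exactly once. It covers three boundary vertices, and $\DD_J(G)$ denotes the set of dimer configurations for which these form the set $J$. A \textbf{triple dimer configuration} is a multiset of edges covering each internal vertex exactly three times. These form the set $\DD^3(G)$.

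\begin{theorem}[see {\cite[Section 2.1]{FLL19}}]\label{thm:plucker}
Assign a variable $x_e$ to each edge of $G$, and let $x^D=\prod_{e\in D}x_e$. The polynomials $\sum_{D\in\DD_J(G)}x^D$ satisfy the Pl\"ucker relations of $\Gr(3,n)$.
\end{theorem}

A \textbf{trip} turns maximally right at black vertices and maximally left at white ones. We call $G$ a \textbf{plabic graph for $\Gr(3,n)$} if it is reduced in the sense of \cite{Pos06} and its trips run from $i$ to $i+3$. Each face $F$ is then labeled by the three-element set $I_F$ of endpoints of the trips that have $F$ on their left. The face between boundary vertices $i-1$ and $i$ has label $\{i,i+1,i+2\}$.

\section{Dimer Face Weights}\label{sec:face}

Let $G$ be a plabic graph for $\Gr(3,n)$. For a face $F$, let $w_F$ be the number of white vertices on $F$. Let $d_F(D)$ be the number of edges of $D$, with multiplicity, that border $F$ and do not meet a boundary vertex. Following \cite[Section 3]{EMW23}, the \textbf{face weight} of a single ($m=1$) or triple ($m=3$) dimer configuration is
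\[
\wt(D)=\prod_F\Delta_{I_F}^{\,mw_F-d_F(D)-m}.
\]
The weight of a sum of three dimer configurations is the product of their weights.

\begin{theorem}[{\cite[Remark 7.11]{MuSp17}}; see also {\cite[Theorem 1.1]{MaSc16}}]\label{thm:MS}
The image of $\Delta_J$ under the substitution $v_i\mapsto(v_{i+1}\times v_{i+2})/\Delta_{i,i+1,i+2}$ is
\[
\sum_{D\in\DD_J(G)}\ \prod_F\Delta_{I_F}^{\,w_F-\tilde d_F(D)-1},
\]
where $\tilde d_F(D)$ counts the edges of $D$ bordering $F$, the edge at boundary vertex $i$ being counted only for the face between $i-1$ and $i$.
\end{theorem}

Multiplication by $\prod_{i\in J}\Delta_{i,i+1,i+2}$ clears the denominators in the substitution and changes $\tilde d_F$ into $d_F$. Hence, as noted in \cite{EMW23},
\begin{equation}\label{eq:single}
\T(\Delta_J)=\sum_{D\in\DD_J(G)}\wt(D).
\end{equation}

\section{Triple Dimer Configurations for Cubic Differences}\label{sec:triple}

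\subsection{Webs}

A \textbf{web} is a planar bipartite graph in the disk whose internal vertices have degree three and whose boundary vertices have degree at most one. Loops without vertices are allowed. Its \textbf{type} $\lambda$ has $\lambda_i=0$, $1$, or $2$ according as boundary vertex $i$ is isolated, black of degree one, or white of degree one. A \textbf{tripod} is a component consisting of one internal white vertex joined to three boundary vertices. Rotations and reflections act on webs. For $S\subseteq[n]$, the web $W^S$ is obtained by placing the boundary vertices of $W$ at $S$, in order, and leaving the others isolated.

A web is \textbf{non-elliptic} if it has no loops and no internal faces with two or four sides. Every web reduces to a sum of non-elliptic webs of the same type by three moves. A loop is replaced by the factor $3$, a bigon by twice a single edge, and a square by the sum of the two planar ways of joining its four outgoing edges in pairs. The outcome is independent of the order of the moves \cite{Kup96,Lam15}.

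Consider multilinear functions taking a vector of $V=\CC^3$ at each black boundary vertex and a covector at each white one, ignoring isolated vertices. A web $W$ defines an $\SL_3$-invariant function $[W]$ of this kind, up to sign, by placing a determinant at each internal vertex and contracting along the edges.

\begin{theorem}[\cite{Kup96}]\label{thm:kup}
The functions $[W]$, for $W$ non-elliptic of a given type, form a basis of the space of $\SL_3$-invariant multilinear functions of that type.
\end{theorem}

Suppose there are $2m$ boundary vertices of alternating colors, with $m\le3$. Then this space is $\mathrm{End}_{\SL_3}(V^{\otimes m})$, of dimension $m!$. So for $m=2$ the non-elliptic webs are the two non-crossing matchings. For $m=3$ they are the five non-crossing matchings and the \textbf{hexagon}, a six-cycle with one leg at each vertex.

\subsection{Triple Dimer Configurations and Colorings}

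Given $D\in\DD^3(G)$, discard the edges of multiplicity $0$ or $3$, and the internal vertices this isolates. Each remaining internal vertex meets either three single edges, or one single and one double edge. Smooth out the vertices of the second kind, and recolor a boundary vertex white if it meets a double edge. The result is a web $W(D)$. We write $c^D_W$ for the coefficient of the non-elliptic web $W$ in its reduction.

\begin{definition}
Call the three factors of a monomial $M=\Delta_I\Delta_J\Delta_K$ red, blue, and green ($\rr,\bb,\gr$), in that order. An \textbf{$M$-coloring} of a web $W$ of the same type gives one of these colors to each edge and loop, so that
\begin{itemize}
\item the three edges at each internal vertex have different colors;
\item the edge at a black boundary vertex $i$ has the color of the factor containing $i$;
\item the edge at a white boundary vertex $i$ has the color of the factor not containing $i$.
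\end{itemize}
Let $\langle W,M\rangle$ be the number of $M$-colorings, which is $0$ if the types differ, and extend linearly in $M$.
\end{definition}

\begin{proposition}[cf.\ \cite{Lam15,FLL19,BCGMMW25}]\label{prop:expand}
For a non-elliptic web $W$ and a cubic $f$, the number $\langle W,f\rangle$ does not depend on how $f$ is written in monomials. For any plabic graph $G$ for $\Gr(3,n)$,
\begin{equation}\label{eq:expand}
\T(f)=\sum_{D\in\DD^3(G)}\ \sum_{W\text{ non-elliptic}}c^D_W\,\langle W,f\rangle\,\wt(D).
\end{equation}
\end{proposition}

\begin{proof}
Split $D$ into a red, a blue, and a green dimer configuration. Along a smoothed chain the single edges share one color and the double edges carry the other two. Give the former color to the corresponding edge or loop of $W(D)$. This is a bijection, so for any graph $G$ as in Theorem \ref{thm:plucker},
\begin{equation}\label{eq:count}
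\#\{(D_1,D_2,D_3)\in\DD_I(G)\times\DD_J(G)\times\DD_K(G):D_1+D_2+D_3=D\}=\langle W(D),M\rangle.
\end{equation}

Given a non-elliptic $W$ of the type of $f$, push each white boundary vertex into the disk and join it to a new black boundary vertex. On the resulting graph, let $D$ use the old edges once and the new edges twice, so that $W(D)=W$. By \eqref{eq:count}, $\langle W,f\rangle$ is the coefficient of $x^D$ in the value of $f$ at the point given by Theorem \ref{thm:plucker}. This proves the first claim.

Coloring counts respect the three moves. A loop has three colorings. A bigon has two if its outgoing edges agree, and none otherwise. A square has two if its four outgoing edges agree, one if they form two adjacent pairs of different colors, and none otherwise. Thus $\langle W(D),M\rangle=\sum_Wc^D_W\langle W,M\rangle$. Multiplying three copies of \eqref{eq:single} and applying \eqref{eq:count} gives \eqref{eq:expand} for monomials, and hence for $f$.
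\end{proof}

\subsection{Forks of Non-Elliptic Webs}

A web has a \textbf{fork at $i$} if the boundary vertices $i$ and $i+1$ are joined to a common internal vertex. To \textbf{contract} the fork, delete $i$ and $i+1$ and move their common neighbor to the boundary in their place. We call the result $\kappa_iW$ and number its boundary as for $\kappa_if$. Internal faces are unaffected, so contraction is a bijection from the non-elliptic webs of a given type with a fork at $i$ to all non-elliptic webs of the new type. In a coloring, the two edges of a fork have different colors, and the edge left after contraction has the third color.

\begin{lemma}\label{lem:contract}
Let $W$ be a non-elliptic web with a fork at $i$, where $i$ and $i+1$ are black, and let $f$ be a cubic of the same type. Then $\langle W,f\rangle=\langle\kappa_iW,\kappa_if\rangle$. In particular, $\langle W,f\rangle=0$ if $\kappa_if=0$.
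\end{lemma}

\begin{proof}
Take $f$ to be a monomial. If $i$ and $i+1$ lie in the same factor, both sides vanish. Otherwise $\kappa_if$ is the monomial with its indices renamed. No sign appears, since the cyclic order within each factor is preserved. The merged index is missing from just the factor of the third color, so the colorings on the two sides correspond.
\end{proof}

\begin{lemma}\label{lem:window}
Let $W$ be a non-elliptic web whose boundary consists of $s$ black and $t$ white vertices, none isolated, and let $k=(s+2t)/3$. Then any $k+1$ consecutive black boundary vertices include two that form a fork. The same holds with black and white exchanged.
\end{lemma}

\begin{proof}
Call these vertices $1,\dots,k+1$. Let $N$ be the span of the basis elements $[U]$, of the type of $W$, for which $U$ has a fork at some $i\le k$. It suffices to show that $N$ contains every invariant $\phi$, for then no basis element is left out.

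If $U$ has a fork at $i$, then $[U]$ is, up to sign, $[\kappa_iU]$ evaluated at the covector $v_i\times v_{i+1}$. Since $\bigwedge^2V\cong V^*$, Theorem \ref{thm:kup} for the contracted type shows that these $[U]$ span the invariants that are alternating in $v_i,v_{i+1}$. Therefore exchanging $v_i$ and $v_{i+1}$ changes any invariant by an element of $N$. It follows that $\phi$ is congruent modulo $N$ to its average $\bar\phi$ over all permutations of $v_1,\dots,v_{k+1}$.

We claim that $\bar\phi=0$. By symmetry it suffices to evaluate at $v_1=\dots=v_{k+1}$, and by invariance we may take this vector to be $e_1$. Take the other arguments from the standard basis and its dual. Acting by $\mathrm{diag}(z^2,z^{-1},z^{-1})\in\SL_3$ multiplies the value by $z^d$, where
\[
d\ge2(k+1)-(s-k-1)-2t=3.
\]
So the value is zero. The last assertion follows by swapping black and white throughout $W$.
\end{proof}

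For nine black boundary vertices, the lemma says that \textit{there is a fork at $i$, $i+1$, or $i+2$ for every $i$.}

\subsection{Webs for Cubic Differences}

We use the four webs of Figure \ref{fig:webs}, with the names given to them in \cite{EMW23}.
\begin{itemize}
\item The \textbf{hexa-crab} $W_C$ consists of a tripod on $4,5,6$ and an internal black vertex joined to the three forks on $\{9,1\}$, $\{2,3\}$, and $\{7,8\}$.
\item The \textbf{tri-crab} $W_Z$ consists of tripods on $\{2,3,4\}$, $\{5,6,7\}$, and $\{8,9,1\}$.
\item The \textbf{batwing} is $W_A=\kappa_9W_C$, and the \textbf{octopus} is $W_B=\kappa_2W_Z$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\begin{scope}
\disk{8}{45}
\node[bl] (c) at (0,0.25) {};
\node[wh] (a) at (22.5:0.62) {};
\node[wh] (b) at (157.5:0.62) {};
\node[wh] (t) at (-90:0.55) {};
\draw (c)--(v1) (c)--(a) (c)--(b) (a)--(v2) (a)--(v3) (b)--(v7) (b)--(v8)
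      (t)--(v4) (t)--(v5) (t)--(v6);
\node[wh] at (90:1) {};
\node at (0,-1.65) {batwing $W_A$};
\end{scope}
\begin{scope}[xshift=3.1cm]
\disk{8}{45}
\node[wh] (a) at (135:0.55) {};
\node[wh] (t) at (-90:0.55) {};
\draw (v2) to[bend right=60] (v3);
\draw (a)--(v7) (a)--(v8) (a)--(v1) (t)--(v4) (t)--(v5) (t)--(v6);
\node[wh] at (45:1) {};
\node at (0,-1.65) {octopus $W_B$};
\end{scope}
\begin{scope}[xshift=6.2cm]
\disk{9}{40}
\node[bl] (c) at (110:0.12) {};
\node[wh] (a) at (110:0.62) {};
\node[wh] (b) at (30:0.62) {};
\node[wh] (d) at (190:0.62) {};
\node[wh] (t) at (-70:0.55) {};
\draw (c)--(a) (c)--(b) (c)--(d) (a)--(v9) (a)--(v1) (b)--(v2) (b)--(v3)
      (d)--(v7) (d)--(v8) (t)--(v4) (t)--(v5) (t)--(v6);
\node at (0,-1.65) {hexa-crab $W_C$};
\end{scope}
\begin{scope}[xshift=9.3cm]
\disk{9}{40}
\node[wh] (a) at (10:0.55) {};
\node[wh] (b) at (-110:0.55) {};
\node[wh] (d) at (130:0.55) {};
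\draw (a)--(v2) (a)--(v3) (a)--(v4) (b)--(v5) (b)--(v6) (b)--(v7)
      (d)--(v8) (d)--(v9) (d)--(v1);
\node at (0,-1.65) {tri-crab $W_Z$};
\end{scope}
\end{tikzpicture}
\caption{The webs attached to $A$, $B$, $C$, and $Z$.}
\label{fig:webs}
\end{figure}

\begin{theorem}\label{thm:main}
Let $f$ be one of $A,B,C,Z$, and let $n'\in\{8,9\}$ be its number of columns. Let $\sigma$ be a rotation or reflection of $[n']$, let $S\subseteq[n]$ have $n'$ elements, and let $G$ be a plabic graph for $\Gr(3,n)$. Then
\[
\T\bigl(\sigma(f)^S\bigr)=\sum_{D\in\DD^3(G)}c^D_{\sigma(W_f)^S}\,\wt(D).
\]
\end{theorem}

The proof rests on the next two lemmas. In both, $W$ is a non-elliptic web with nine black boundary vertices. We keep the original labels after a contraction, so that $23$ denotes the white vertex replacing $2$ and $3$. We also use the evident identity $\langle\sigma W,\sigma f\rangle=\langle W,f\rangle$.

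\begin{lemma}\label{lem:C}
$\langle W,C\rangle$ is $1$ if $W$ is the hexa-crab, and $0$ otherwise.
\end{lemma}

\begin{proof}
Suppose $\langle W,C\rangle\ne0$. By Lemmas \ref{lem:algebra} and \ref{lem:contract}, there is no fork at $1$, $3$, $6$, or $8$. Lemma \ref{lem:window} then forces forks at $2$, at $7$, at $9$, and at $4$ or $5$. The reflection $i\mapsto10-i$ fixes $C$ and $W_C$, so we may assume there is a fork at $4$.

Each of $C_2,C_3,C_4$ has a factor $\Delta_{123}$ or $\Delta_{789}$, so the forks at $2$ and $7$ give $\langle W,C\rangle=\langle W,C_1\rangle$. Take a coloring for $C_1=\Delta_{124}\Delta_{357}\Delta_{689}$ and contract the four forks. The boundary vertices are now
\[
91,\ 23,\ 45,\ 6,\ 78,\qquad\text{with edge colors}\qquad\bb,\ \gr,\ \gr,\ \gr,\ \rr.
\]
Four of them are white and one is black, so Lemma \ref{lem:window} with $k=2$ gives a fork among $91,23,45$. It joins $91$ and $23$, because $23$ and $45$ have the same edge color. Contract it to a black vertex $u$, whose edge is red. The vertices $u,45,6,78$ alternate between black and white, so the remaining web is a matching. By the edge colors, it joins $u$ to $78$ and $45$ to $6$. Undoing the contractions gives $W=W_C$.

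Conversely, $W_C$ has forks at $2$ and $7$, and the coloring just described is its only $C_1$-coloring.
\end{proof}

\begin{lemma}\label{lem:Z}
$\langle W,Z\rangle$ is $1$ if $W$ is the tri-crab, and $0$ otherwise.
\end{lemma}

\begin{proof}
Suppose $\langle W,Z\rangle\ne0$. By Lemmas \ref{lem:algebra} and \ref{lem:contract}, there is no fork at $1$, $4$, or $7$. The symmetries of $Z$ in Lemma \ref{lem:algebra} fix $W_Z$ and act transitively on the other six positions for a fork.

First suppose that $W$ has a tripod on three consecutive vertices. After a rotation these are $2,3,4$. Only $Z_1=\Delta_{145}\Delta_{278}\Delta_{369}$ gives them three different colors, so $\langle W,Z\rangle=\langle W,Z_1\rangle$. Delete the tripod. The remaining boundary vertices $5,6,7,8,9,1$ have edge colors $\rr,\gr,\bb,\bb,\gr,\rr$, so neither $\{7,8\}$ nor $\{1,5\}$ is a fork. By Lemma \ref{lem:window} with $k=2$, the other four neighboring pairs are all forks. Hence $W=W_Z$. This web has exactly one $Z_1$-coloring, so $\langle W_Z,Z\rangle=1$.

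Now suppose there is no such tripod, so that $W$ never has forks at both $i$ and $i+1$. It has some fork, which by symmetry we place at $2$. There is none at $3$ or $4$, so Lemma \ref{lem:window} gives one at $5$, and in the same way one at $8$. Contracting these three leaves the alternating boundary $1,23,4,56,7,89$. A non-crossing matching would join two neighbors, giving a tripod on consecutive vertices of $W$. So the contracted web is the hexagon.

The fork at $2$ gives $\langle W,Z_3\rangle=0$. For the other terms, a side of the hexagon between legs of different colors must take the third color, and this determines the rest. In the table, the sides are listed starting from the one between the first two legs.
\[
\begin{array}{c|c|c}
&\text{legs at }1,23,4,56,7,89&\text{sides}\\ \hline
Z_1&\rr\ \rr\ \rr\ \bb\ \bb\ \rr&\gr\ \bb\ \gr\ \rr\ \gr\ \bb\\
Z_2&\bb\ \bb\ \rr\ \bb\ \bb\ \rr&\text{impossible: both sides at the third leg are }\gr\\
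Z_4&\rr\ \gr\ \bb\ \rr\ \gr\ \bb&\bb\ \rr\ \gr\ \bb\ \rr\ \gr
\end{array}
\]
Thus $\langle W,Z\rangle=1-0-0-1=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Every non-elliptic web of the type of $A$ is $\kappa_9W$ for a unique non-elliptic $W$ with nine black boundary vertices and a fork at $9$. By Lemmas \ref{lem:algebra} and \ref{lem:contract}, we have $\langle\kappa_9W,A\rangle=\langle W,C\rangle$. Likewise every non-elliptic web of the type of $B$ is uniquely $\kappa_2W$, and $\langle\kappa_2W,B\rangle=\langle W,Z\rangle$. With Lemmas \ref{lem:C} and \ref{lem:Z}, this shows for each of the four cubics $f$ that
\begin{equation}\label{eq:dual}
\langle W_f,f\rangle=1\qquad\text{and}\qquad\langle U,f\rangle=0\quad\text{for every other non-elliptic web }U.
\end{equation}
The non-elliptic webs of the type of $\sigma(f)^S$ are the webs $\sigma(U)^S$, with $U$ non-elliptic of the type of $f$. Relabeling the boundary and adding isolated vertices do not affect colorings, so $\langle\sigma(U)^S,\sigma(f)^S\rangle=\langle U,f\rangle$. The inner sum in \eqref{eq:expand} for $\sigma(f)^S$ therefore reduces to its one term indexed by $\sigma(W_f)^S$.
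\end{proof}

\section{Comparison to Web Duality}\label{sec:duality}

The number $\langle W,f\rangle$ is the pairing of Fraser, Lam, and Le \cite{FLL19}, and \eqref{eq:dual} says that $A$, $B$, $C$, and $Z$ are the web immanants of the batwing, octopus, hexa-crab, and tri-crab. We did not use their theorem that the pairing is perfect, nor any of their computed dualities. Face weights entered only through \eqref{eq:single}. Replacing that equation by Theorem \ref{thm:plucker} gives the edge-weighted form of the result: at the point of the affine cone over $\Gr(3,n)$ defined by any edge-weighted graph $G$ as in that theorem, $\sigma(f)^S$ takes the value $\sum_Dc^D_{\sigma(W_f)^S}\,x^D$.

It is observed in \cite[Section 6]{EMW23} that the duals of the batwing and the octopus arise by clasping two boundary vertices of a non-elliptic web. Lemma \ref{lem:contract} accounts for this: contracting a fork of a web corresponds to identifying the same two columns in its immanant.

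\end{document}
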